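\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lamV}{\lambda_V}
\newcommand{\lamK}{\lambda K}
\newcommand{\betaV}{\beta_V}
\newcommand{\beq}{=_{\beta_V}}
\newcommand{\red}{\rightarrow_{\beta_V}}
\newcommand{\mred}{\rightarrow^*_{\beta_V}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Stk}{\mathbf{S}}
\newcommand{\Og}{\mathbf{O}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\De}{\mathbf{\Delta}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
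\newcommand{\hole}{[\enspace]}
\newcommand{\hv}{{\Downarrow}}
\newcommand{\R}{\mathrel{R}}
\newcommand{\HR}{\mathrel{\widehat{R}}}
\newcommand{\HV}{\mathcal{V}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pord}{\operatorname{pord}}

\title{Unsolvable lambda-value terms are out of order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A term is generic for another if replacing the first by the second never
  changes the normal form of a normalising term. García-Pérez and Nogueira
  state that an unsolvable term of the lambda-value calculus is generic for
  all terms of equal or greater order, and that unsolvables of the same order
  can be equated consistently. We show that both statements are false and we
  replace them by exact ones. We characterise genericity for every pair of
  terms. In particular, an unsolvable is generic for precisely the terms above
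  it in Plotkin's operational preorder. Unsolvables ordered by genericity form
  a copy of that entire preorder, so no linear notion of order can classify
  them. We determine which equations between unsolvables can be added without
  affecting normal forms. Finally, we prove that no computable reduction
  strategy terminates exactly on the solvable terms, even if it may use
  unrestricted beta-reduction.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
Call-by-value evaluation is formalised by Plotkin's lambda-value calculus
$\lamV$ \cite{Plo75}. It differs from the classic calculus $\lamK$ in a single
rule: only variables and abstractions may be passed as operands. This small
change upsets the part of the classic theory that tells which subterms matter
to the result of a computation.

In $\lamK$ that role is played by solvability. An unsolvable term is
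\emph{generic}: wherever it occurs in a term that has a normal form, any other
term can take its place and the normal form stays the same
\cite[Prop.~14.3.24]{Bar84}. This Genericity Lemma leads to a consistent
theory in which all unsolvables are equal. Moreover, there is a reduction
strategy, head reduction, that terminates exactly on the solvable terms
\cite{Wad76}.

The first counterpart for $\lamV$ was the $v$-solvability of \cite{PR99}. Its
unsolvables are not generic and cannot all be equated \cite{AG22}. Recent work
turns to the smaller class of \emph{inscrutable} terms, those of which no
instance has a value. They are least in the operational preorder \cite{AL24},
and they are generic in an extension of $\lamV$ with explicit substitutions
\cite{AGK24}. These results concern terms that can be replaced by everything.
But in call-by-value genericity comes in degrees. The term $\lambda x.\Om$,
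for example, can be replaced by any abstraction but not by the diverging term
$\Om$.

García-Pérez and Nogueira \cite{GN16} study these degrees within $\lamV$
itself. They call a term solvable when some use of it as a function has a
normal form, and they grade unsolvables by their \emph{order}, the number of
leading lambdas they can exhibit. Their Partial Genericity Lemma states that
an unsolvable of order $n$ can be replaced by any term of order at least $n$.
From it they derive the consistency of a theory $\HV$ that equates unsolvables
of the same order. They conjecture that $\HV$ has models, and that some
reduction strategy terminates exactly on the solvable terms.

We keep their definition of solvability and show that order is the wrong
invariant for it. The Partial Genericity Lemma is false and $\HV$ is
inconsistent, so it has no non-trivial model (Section~\ref{sec:order}). We
then ask for the exact statements, and obtain the following.
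\begin{enumerate}
\item A necessary and sufficient condition for a term $M$ to be generic for a
  term $X$, with no hypothesis on either (Thm.~\ref{thm:exact}). For
  unsolvable $M$ the condition is just that $M$ lies below $X$ in Plotkin's
  operational preorder, and only unsolvables have this property
  (Cor.~\ref{cor:unsolv}). The best possible bound on the order of $X$ follows
  (Cor.~\ref{cor:partial}).
\item An isomorphism between the unsolvables ordered by genericity and
  \emph{all} terms ordered operationally (Thm.~\ref{thm:iso}).
\item The greatest set of equations between unsolvables that preserves normal
  forms (Thm.~\ref{thm:theory}). Unsolvables can be equated by order at orders
  $0$ and $\omega$, and at no other (Cor.~\ref{cor:orders}).
\item A proof that no computable strategy terminates exactly on the solvable
  terms (Thm.~\ref{thm:nogo}). This holds even for strategies of $\lamK$,
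  which do suffice for $v$-solvability \cite{PR99}.
\end{enumerate}

The paper is self-contained apart from the standard facts listed in
Section~\ref{sec:prelim}. Section~\ref{sec:exact} states the main theorem and
discusses its meaning, and Section~\ref{sec:proof} proves it by Howe's method
\cite{How96}. Sections~\ref{sec:structure} to~\ref{sec:nogo} apply it. Earlier
work is compared in Section~\ref{sec:related}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overview of \texorpdfstring{$\lamV$}{lambda-V} and its solvable terms}
\label{sec:prelim}
Terms are given by $\Lambda::=x\mid\lambda x.\Lambda\mid\Lambda\,\Lambda$, and
$\equiv$ is identity up to renaming of bound variables. A \emph{value} is a
variable or an abstraction. The letters $V$ and $W$ always stand for values,
which may be open. A \emph{substitution} $\sigma$ is a finite map from
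variables to values. We write $M\sigma$ for its simultaneous, capture-avoiding
application, and $[V/x]M$ in the case of one variable. A context $\C\hole$ is
a term with one hole, and filling the hole may capture variables.

The relation $\red$ is the compatible closure of the rule
$(\lambda x.B)V\to[V/x]B$. It generates reduction $\mred$ and conversion
$\beq$. `Normal form' always means a term without $\betaV$-redexes. A term
\emph{has} a normal form, or a value, when it converts to one. We write $M\hv$
when $M$ has a value. Fig.~\ref{fig:terms} lists the particular terms we use.

\begin{figure}[ht]
\[
\begin{array}{l@{\qquad}l}
  \I\equiv\lambda x.x & \De\equiv\lambda x.xx\\
  \K\equiv\lambda xy.x & \Om\equiv\De\De\\
  \K'\equiv\lambda xy.y & \Om_n\equiv\lambda x_1\ldots x_n.\Om\quad(n<\omega)\\
  \Og\equiv\Om_\omega\equiv(\lambda xy.xx)(\lambda xy.xx) &
  \J\equiv(\lambda wxy.ww(xy))(\lambda wxy.ww(xy))
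\end{array}
\]
\caption{Particular terms. Note that $\Og\red\lambda y.\Og$ and
  $\J\red\lambda xy.\J(xy)$.}
\label{fig:terms}
\end{figure}

We take three facts from \cite{Plo75}. Reduction is Church--Rosser. Conversion
is substitutive: $M\beq N$ implies $M\sigma\beq N\sigma$. A closed term has a
value iff its call-by-value evaluation halts. In Section~\ref{sec:nogo} we
also use that this halting problem is undecidable, since call-by-value
evaluation simulates Turing machines \cite{DM08}.

Reducts and substitution instances of values are values. Hence a term has a
value iff it reduces to one, and $M\hv$ implies $M\sigma\hv$. If a term has
both a value and a normal form, then the normal form is a value.

\begin{lem}
\label{lem:shape}
\leavevmode
\begin{enumerate}
\item If $PQ$ has a value, then so do $P$ and $Q$.
\item If $PQ$ has normal form $N$, and $P$ or $Q$ has no value, then
  $N\equiv N_1N_2$ where $N_1$ and $N_2$ are the normal forms of $P$ and $Q$.
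\item If $\lambda x.B$ has normal form $N$, then $N\equiv\lambda x.N'$ where
  $N'$ is the normal form of $B$.
\item If $P$ has no value, then $P\,Q_1\cdots Q_k$ has no value. If the latter
  has a normal form, then so do $P,Q_1,\ldots,Q_k$.
\item A closed normal form is an abstraction.
\end{enumerate}
\end{lem}
\begin{proof}
  A reduction sequence from $PQ$ stays inside the operator and the operand
  until it contracts a redex at the root, and at that point both have become
  values. This gives (1) and (2), and (4) follows by induction on $k$. A
  reduction sequence from $\lambda x.B$ stays inside the body, which gives
  (3). For (5), the two halves of a closed normal application would be
  abstractions by induction, and they would form a redex.
\end{proof}

The next two notions are those of \cite[Sec.~6]{GN16}.
\begin{defi}[Solvability and order]
\label{def:solv}
  A \emph{function context} has the form
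  \[\F\hole\equiv(\lambda x_1\ldots x_n.\hole)N_1\cdots N_k\]
  with $n,k\geq0$ and arbitrary terms $N_i$. A term $M$ is \emph{solvable} iff
  $\F[M]$ has a normal form for some function context. The \emph{order}
  $\ord(M)\leq\omega$ is the supremum of the $k$ such that $M$ converts to a
  term of the form $\lambda x_1\ldots x_k.B$.
\end{defi}

It is convenient to work with values only.
\begin{defi}[Tests]
  A \emph{test} $t=(\sigma;V_1,\ldots,V_k)$ consists of a substitution and
  $k\geq0$ values. It acts on terms by $t(M)\equiv M\sigma\,V_1\cdots V_k$. If
  $\sigma$ has domain $x_1,\ldots,x_n$, the function context of $t$ is
  \[\F_t\hole\equiv(\lambda x_1\ldots x_n.\hole)\,
    \sigma(x_1)\cdots\sigma(x_n)\,V_1\cdots V_k.\]
\end{defi}
Clearly $\F_t[M]\mred t(M)$. Applying one test after another is again a test.

\begin{lem}
\label{lem:tests}
  $M$ is solvable iff $t(M)$ has a normal form for some test $t$.
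\end{lem}
\begin{proof}
  For the `if' direction use $\F_t$. Conversely, let
  $P\equiv\lambda x_1\ldots x_n.M$ and suppose $P\,N_1\cdots N_k$ has a normal
  form. Let $j\leq k$ be greatest such that $N_1,\ldots,N_j$ have values, say
  $V_1,\ldots,V_j$. If $j<k$, then $P\,N_1\cdots N_{j+1}$ has no value by
  Lemma~\ref{lem:shape}(1). It has a normal form by
  Lemma~\ref{lem:shape}(4), and so does $P\,N_1\cdots N_j$ by
  Lemma~\ref{lem:shape}(2). Thus in all cases $P\,V_1\cdots V_j$ has a normal
  form. If $j\geq n$, this term reduces to one of the form
  $M\sigma\,V_{n+1}\cdots V_j$. If $j<n$, it reduces to one of the form
  $\lambda z_{j+1}\ldots z_n.M\sigma$, and $M\sigma$ has a normal form by
  Lemma~\ref{lem:shape}(3).
\end{proof}

\begin{lem}
\label{lem:closure}
\leavevmode
\begin{enumerate}
\item If $U$ is unsolvable, then so are $\lambda x.U$ and $UP$ for every $P$.
\item A closed term has order $0$ iff it has no value. Such a term is
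  unsolvable.
\item For every $n\leq\omega$, the term $\Om_n$ is unsolvable of order $n$.
\end{enumerate}
\end{lem}
\begin{proof}
  (1) The terms $\F[\lambda x.U]$ and $t(UP)$ convert to terms $\F'[U]$ with
  $\F'\hole$ a function context.

  (2) Reducts of a closed term are closed, so any value it reduces to is an
  abstraction. A closed term without a value has no normal form by
  Lemma~\ref{lem:shape}(5), and no test of it has one by
  Lemma~\ref{lem:shape}(4).

  (3) For finite $n$ use (1) and (2), since $\Om$ reduces only to itself. From
  $\Og\beq\lambda y.\Og$ we get that $\Og$ has order $\omega$ and that
  $t(\Og)\beq\Og$ for every test. A normal form $N$ of $\Og$ would convert to
  the different normal form $\lambda y.N$, which is impossible.
\end{proof}
The term $\Og$ is often called the \emph{ogre}, because it swallows any number
of operands.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
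\section{Order revisited}
\label{sec:order}
Order counts the lambdas that a term exhibits before it receives any operand.
Further lambdas can be hidden behind a blocked application. For a closed
unsolvable $U$ and $1\leq n<\omega$ let
\[\G_n(U)\equiv\lambda x_1\ldots x_n.(\lambda y.U)(x_n\,\I).\]
This term is closed, and it is unsolvable by Lemma~\ref{lem:closure}(1). Its
order is $n$, because all its reducts have the form
$\lambda x_1\ldots x_n.(\lambda y.U')(x_n\,\I)$. Yet passing it $n$ copies of
$\I$ releases $U$:
\begin{equation}
\label{eq:release}
  \G_n(U)\,\I\cdots\I\beq U.
\end{equation}

The Partial Genericity Lemma of \cite[Sec.~6]{GN16} says that if $M$ is
unsolvable, $N$ is a normal form, and $\C[M]\beq N$, then $\C[X]\beq N$ for
all $X$ with $\ord(X)\geq\ord(M)$.
\begin{prop}
\label{prop:counter}
  That statement is false, even for closed terms of order $1$.
\end{prop}
\begin{proof}
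  Take $M\equiv\G_1(\Om_1)$, $X\equiv\Om_1$ and
  $\C\hole\equiv(\lambda z.\I)(\hole\,\I)$. Then
  $\C[M]\beq(\lambda z.\I)\Om_1\beq\I$. But $\C[X]\beq(\lambda z.\I)\Om$ is
  closed and has no value, so it has no normal form.
\end{proof}
The proof in \cite[Sec.~7.2]{GN16} relies on the claim that substitution
preserves the order of an unsolvable. However,
$(\lambda y.\Om_1)(x\,\I)$ has order $0$, and substituting $\I$ for $x$ gives
a term of order $1$.

The same terms affect the theory. By a \emph{theory} we mean a compatible
equivalence relation on terms that contains $\beq$. It is \emph{consistent}
iff it does not equate all closed terms. We write $\lamV+E$ for the least
theory that contains a set $E$ of equations. Let $E_n$ consist of the
equations between closed unsolvables of order $n$. The theory $\HV$ of
\cite[Sec.~8]{GN16} is generated by the union of all the $E_n$.

\begin{prop}
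\label{prop:inconsistent}
  If $1\leq n<\omega$, then $\lamV+E_n$ is inconsistent. In particular, $\HV$
  is inconsistent.
\end{prop}
\begin{proof}
  For every closed unsolvable $U$, the equation $\G_n(U)=\G_n(\Om)$ is in
  $E_n$. By \eqref{eq:release} the theory proves $U=\Om$. Let $Z$ be any
  closed term. Both $\Om_1$ and $(\lambda y.Z)\Om$ are closed unsolvables, so
  the theory proves $Z=(\lambda y.Z)\Om_1=(\lambda y.Z)\Om=\Om$.
\end{proof}
The last line is the familiar reason why $v$-unsolvables cannot all be equated
\cite{AG22}. The point of $\G_n$ is that respecting order does not avoid it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introducing exact genericity}
\label{sec:exact}
We now treat genericity as a relation between terms, and compare it with the
preorder behind Plotkin's operational equivalence.
\begin{defi}
  Let $M,X\in\Lambda$.
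  \begin{enumerate}
  \item $M$ is \emph{generic for} $X$, written $M\sqsubseteq X$, iff
    $\C[M]\beq N$ implies $\C[X]\beq N$ for all contexts $\C\hole$ and all
    normal forms $N$.
  \item $M$ is \emph{operationally below} $X$, written $M\lesssim X$, iff
    $\C[M]\hv$ implies $\C[X]\hv$ for all contexts that close both terms.
  \end{enumerate}
  We write $M\cong X$ when $\sqsubseteq$ holds in both directions, and
  $M\sim X$ when $\lesssim$ does.
\end{defi}
Both relations are preserved by contexts and contain $\beq$. Note also that if
$M\sqsubseteq X$ and $M$ is solvable, then $X$ is solvable.

\begin{thm}[Exact Genericity Theorem]
\label{thm:exact}
  Let $M,X\in\Lambda$ be arbitrary. Then $M\sqsubseteq X$ iff the following
  two conditions hold for every test $t$:
  \begin{itemize}
  \item[(V)] if $t(M)$ has a value, then $t(X)$ has a value;
  \item[(N)] if $t(M)$ has a normal form, then $t(X)$ has the same normal
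    form.
  \end{itemize}
  Moreover, \textup{(V)} holds for every test iff $M\lesssim X$.
\end{thm}
In words, a context has only two ways of depending on a term. It may need some
use of the term to yield a value, or it may let the outcome of some use
survive in the normal form. Neither condition can be dropped. The pair
$\I,\Og$ satisfies (V) but not (N), and the pair $\Om_1,\Om$ satisfies (N) but
not (V). The last sentence of the theorem is the known context lemma for
call-by-value evaluation (Section~\ref{sec:related}), which our argument
reproves on the way.

The proof is in Section~\ref{sec:proof}. We first draw the consequences for
unsolvables.

\begin{cor}[Genericity of unsolvables]
\label{cor:unsolv}
  For every term $M$ the following are equivalent:
  \begin{itemize}
  \item[(a)] $M$ is unsolvable;
  \item[(b)] for all $X$, $M\sqsubseteq X$ iff $M\lesssim X$;
  \item[(c)] $M\sqsubseteq\Og$.
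  \end{itemize}
\end{cor}
\begin{proof}
  If $M$ is unsolvable, then (N) holds vacuously by Lemma~\ref{lem:tests}, so
  (a) implies (b). Every test of $\Og$ has a value, hence $M\lesssim\Og$, so
  (b) implies (c). Since $\Og$ is unsolvable, (c) implies (a).
\end{proof}
Thus the link between solvability and effective use that \cite{GN16} sought
does hold. A term is solvable iff some context obtains from it a normal form
that it does not obtain from the ogre.

To recover a statement about order we must also count hidden lambdas.
\begin{defi}[Potential order]
  $\pord(M)$ is the supremum of the numbers $k+1$ such that
  $M\sigma\,V_1\cdots V_k$ has a value for some test
  $(\sigma;V_1,\ldots,V_k)$. It is $0$ if no test of $M$ has a value.
\end{defi}
We always have $\ord(M)\leq\pord(M)$, and $\pord(\Om_n)=n$. The gap can be
arbitrary, since $\G_n(\Om_m)$ has order $n$ and potential order $n+m$.

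\begin{cor}[Optimal partial genericity]
\label{cor:partial}
  Let $n\leq\omega$. A term $M$ is generic for all terms of order at least $n$
  iff $M$ is unsolvable and $\pord(M)\leq n$.
\end{cor}
\begin{proof}
  Suppose $M$ is generic for all such terms. Then $M\sqsubseteq\Og$, so $M$ is
  unsolvable. Also $M\sqsubseteq\Om_n$, so (V) gives
  $\pord(M)\leq\pord(\Om_n)=n$.

  Conversely, let $M$ be unsolvable with $\pord(M)\leq n$, and let
  $\ord(X)\geq n$. If $M\sigma\,V_1\cdots V_k$ has a value, then $k+1\leq n$.
  Hence $X\beq\lambda x_1\ldots x_{k+1}.B$ for some $B$, and
  $X\sigma\,V_1\cdots V_k$ has a value. So (V) holds, and (N) is vacuous.
\end{proof}
In particular, the terms that are generic for everything are the unsolvables
of potential order $0$. They include all closed terms without a value.

\begin{rem}
  By Cor.~\ref{cor:partial}, the conclusion of the Partial Genericity Lemma
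  holds for an unsolvable $M$ of order $n$ iff $\pord(M)=n$, or equivalently
  iff $M\cong\Om_n$. A second definition of solvability in
  \cite[Sec.~6]{GN16}, called \textsc{SolC}$_V$, takes that conclusion as the
  meaning of `unsolvable'. It is therefore not equivalent to
  Def.~\ref{def:solv}. Under that reading the lemma is true by definition, but
  it covers only the $\cong$-classes of the terms $\Om_n$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Towards the Exact Genericity Theorem}
\label{sec:proof}
A context may copy the term in its hole, substitute into the copies, and pass
them to one another. Instead of tracking the copies along a reduction
strategy, we use Howe's closure \cite{How96}. It turns out to be preserved by
every $\betaV$-step, including steps under lambda, so no standardisation is
needed.

\subsection{Admissible preorders and their closure}
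\begin{defi}
  A preorder $R$ on $\Lambda$ is \emph{admissible} iff
  \begin{itemize}
  \item[(A1)] $M\beq X$ implies $M\R X$;
  \item[(A2)] $M\R X$ implies $t(M)\R t(X)$ for every test $t$;
  \item[(A3)] $M\R X$ and $M\hv$ imply $X\hv$.
  \end{itemize}
  Its \emph{closure} $\widehat R$ is the least relation closed under the rules
  \[
    \frac{x\R X}{x\HR X}\qquad
    \frac{B\HR B'\quad \lambda x.B'\R X}{\lambda x.B\HR X}\qquad
    \frac{P\HR P'\quad Q\HR Q'\quad P'Q'\R X}{PQ\HR X}
  \]
\end{defi}
By (A2), $R$ is invariant under permutations of variables, and hence so is
$\widehat R$. The bound variable in the second rule may therefore be chosen
fresh.

\begin{lem}
\label{lem:howe}
  Let $R$ be admissible.
  \begin{enumerate}
  \item $\widehat R$ is reflexive. If $M\HR X$ and $X\R Y$, then $M\HR Y$. If
    $M\R X$, then $\C[M]\HR\C[X]$ for every context.
  \item If $M\HR X$ and $V\HR W$, then $[V/x]M\HR[W/x]X$.
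  \item If $V\HR X$, then $X\beq W$ for some value $W$ with $V\HR W$.
  \item If $M\HR X$ and $M\red M_1$, then $M_1\HR X$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) Reflexivity follows by induction on terms. For the second claim, apply
  transitivity of $R$ to the last premise of the last rule. Together these
  give $R\subseteq\widehat R$. The third claim then follows by induction on
  the context, using reflexivity of $R$ for the last premises.

  (2) By induction on the size of $M$. If $M$ is a variable $y$, then $y\R X$,
  and (A2) gives $[W/x]y\R[W/x]X$. For $y\not\equiv x$ we conclude by the
  first rule. For $y\equiv x$ we have $V\HR W$ and $W\R[W/x]X$, and we
  conclude by (1). If $M$ is an abstraction or an application, apply the
  induction hypothesis to the $\widehat R$-premises and (A2) to the
  $R$-premise, and use the same rule again.

  (3) The last rule is one of the first two, so its last premise has the form
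  $V'\R X$ with $V'$ a value. By (A3), $X\beq W$ for some value $W$. Then
  $X\R W$ by (A1), and $V\HR W$ by (1).

  (4) By induction on the position of the contracted redex. If it lies in an
  immediate subterm of $M$, apply the induction hypothesis to the
  corresponding premise. Otherwise $M\equiv(\lambda x.B)V$ and
  $M_1\equiv[V/x]B$. Inverting the rules gives terms $B'$, $P$ and $Q$ with
  \[B\HR B',\qquad \lambda x.B'\R P,\qquad V\HR Q,\qquad PQ\R X.\]
  By (3) there is a value $W$ with $Q\beq W$ and $V\HR W$. By (2) we have
  $M_1\HR[W/x]B'$. Furthermore,
  \[[W/x]B'\;\beq\;(\lambda x.B')W\;\R\;PW\;\beq\;PQ\;\R\;X,\]
  where the second step is (A2). Thus $[W/x]B'\R X$ by (A1) and transitivity,
  and $M_1\HR X$ by (1).
\end{proof}

\subsection{Preservation of values and normal forms}
Write $M\leq_{\mathrm v}X$ when (V) holds for all tests, and
$M\leq_{\mathrm{vn}}X$ when both (V) and (N) hold for all tests. These two
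preorders are admissible. Indeed, (A1) follows from substitutivity, (A2) holds
because tests compose, and (A3) is condition (V) for the empty test.

\begin{lem}
\label{lem:preserve}
  Let $R$ be admissible and $M\HR X$.
  \begin{enumerate}
  \item If $M\hv$, then $X\hv$.
  \item If $R$ is $\leq_{\mathrm{vn}}$ and $M$ has normal form $N$, then
    $X\beq N$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) If $M\mred V$, then $V\HR X$ by Lemma~\ref{lem:howe}(4), and $X\hv$ by
  Lemma~\ref{lem:howe}(3).

  (2) By Lemma~\ref{lem:howe}(4) we have $N\HR X$. We show by induction on the
  size of the normal form $N$ that this implies $X\beq N$. The last premise of
  the last rule is $N'\R X$, where $N'$ arises from $N$ by replacing each
  immediate subterm with a term $\widehat R$-above it. Those subterms are
  normal forms, so $N'\beq N$ by the induction hypothesis. Condition (N) for
  the empty test now gives $X\beq N$.
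\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:exact}]
  If $M\leq_{\mathrm{vn}}X$, then $M\sqsubseteq X$ by
  Lemmata~\ref{lem:howe}(1) and~\ref{lem:preserve}(2).

  Conversely, suppose $M\sqsubseteq X$. The context $\F_t\hole$ gives (N). If
  $t(M)\hv$, then $(\lambda y.\I)\F_t[M]\beq\I$. Hence
  $(\lambda y.\I)\F_t[X]\beq\I$, and $t(X)\hv$ by Lemma~\ref{lem:shape}(1).
  This gives (V).

  For the last sentence, let $R$ be $\leq_{\mathrm v}$. If $M\R X$, then
  $M\lesssim X$ by Lemmata~\ref{lem:howe}(1) and~\ref{lem:preserve}(1).

  Conversely, suppose $M\lesssim X$ and $t(M)\hv$. Let $z_1,\ldots,z_m$ be the
  free variables of $\F_t[M]$ and $\F_t[X]$, and let $\theta$ send each of
  them to $\Om_1$. The context
  \[\C\hole\equiv(\lambda z_1\ldots z_m.\F_t\hole)\,\Om_1\cdots\Om_1\]
  closes both terms, and it satisfies $\C[M]\beq t(M)\theta$ and
  $\C[X]\beq t(X)\theta$. The former has a value, so the latter has one too.

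  It remains to remove $\theta$. We have $\Om_1\R z$ for every variable $z$.
  Indeed, a test of $\Om_1$ has a value only if it has no operands, and such a
  test sends $z$ to a value. Starting from $t(X)\HR t(X)$ and applying
  Lemma~\ref{lem:howe}(2) $m$ times, we obtain $t(X)\theta\HR t(X)$. Hence
  $t(X)\hv$ by Lemma~\ref{lem:preserve}(1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The structure of the unsolvables}
\label{sec:structure}
By Cor.~\ref{cor:unsolv}, an unsolvable is determined up to $\cong$ by its
operational behaviour. One might still hope that unsolvables have few
behaviours, so that some refinement of order would classify them. In fact they
have every behaviour. We show this with the term $\J$, an infinite
$\eta$-expansion of the identity. From $\J\red\lambda xy.\J(xy)$ we get, for a
term $P$ with value $V$ and a fresh variable $y$,
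\begin{equation}
\label{eq:J}
  \J P\beq\lambda y.\J(Vy)\qquad\text{and}\qquad \J P\,W\beq\J(PW).
\end{equation}

\begin{lem}
\label{lem:J}
  For every term $M$, the term $\J M$ is unsolvable and $\J M\sim M$.
\end{lem}
\begin{proof}
  First, $\J P\hv$ iff $P\hv$, by \eqref{eq:J} and Lemma~\ref{lem:shape}(1).

  Second, no term $\J P$ has a normal form. Otherwise choose $P$ so that the
  normal form $N$ of $\J P$ is as small as possible. If $P$ has a value $V$,
  then $N\equiv\lambda y.N'$ with $N'$ the normal form of $\J(Vy)$. If $P$ has
  no value, then Lemma~\ref{lem:shape}(2) and (3) give
  $N\equiv(\lambda xy.N')N''$ with $N'$ the normal form of $\J(xy)$. In both
  cases $N'$ contradicts minimality.

  Now take a test $t=(\sigma;V_1,\ldots,V_k)$ and let
  $P_i\equiv M\sigma\,V_1\cdots V_i$ for $0\leq i\leq k$. Let $j\leq k$ be
  greatest such that $P_i\hv$ for all $i<j$. By \eqref{eq:J},
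  \[t(\J M)\beq\J P_j\,V_{j+1}\cdots V_k.\]
  If $j=k$, this term is $\J(t(M))$. It has no normal form, and it has a value
  iff $t(M)$ has one. If $j<k$, then $P_j$ has no value and neither has
  $\J P_j$. By Lemma~\ref{lem:shape}(4), neither $t(M)$ nor $t(\J M)$ has a
  value, and $t(\J M)$ has no normal form. We conclude by
  Lemma~\ref{lem:tests} and the last sentence of Thm.~\ref{thm:exact}.
\end{proof}

\begin{thm}
\label{thm:iso}
  For all terms $M$ and $X$:
  \begin{enumerate}
  \item $M\lesssim X$ iff $\J M\sqsubseteq\J X$;
  \item $M$ is unsolvable iff $M\cong\J M$;
  \item $\J M$ is a $\sqsubseteq$-greatest unsolvable that is generic for $M$.
  \end{enumerate}
  Consequently $M\mapsto\J M$ induces an order isomorphism from all terms
  modulo $\sim$ onto the unsolvable terms modulo $\cong$. It preserves
  application.
\end{thm}
\begin{proof}
  Item (1) and the `only if' part of (2) follow from Lemma~\ref{lem:J} and
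  Cor.~\ref{cor:unsolv}(b). The `if' part of (2) holds because $\cong$
  preserves solvability. For (3), we have $\J M\sqsubseteq M$ by the same two
  results. If $U$ is unsolvable and $U\sqsubseteq M$, then
  $U\lesssim M\sim\J M$, so $U\sqsubseteq\J M$.

  The induced map is an order embedding by (1) and is onto by (2). Finally,
  $(\J M)(\J X)$ is unsolvable by Lemma~\ref{lem:closure}(1), and
  $(\J M)(\J X)\sim MX\sim\J(MX)$. Hence $(\J M)(\J X)\cong\J(MX)$.
\end{proof}
In $\lamK$ the unsolvables collapse to a single point. In $\lamV$ they contain
the whole operational semantics of the language. In particular, no
redefinition of order can give a sound linear grading.

\begin{cor}
  There is no function $o$ from closed unsolvables to a linearly ordered set
  such that $o(M)\leq o(X)$ implies $M\sqsubseteq X$.
\end{cor}
\begin{proof}
  Passing the operands $\I,\Om_1,\I$ gives a value from $\K$ but not from
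  $\K'$. Passing $\Om_1,\I,\I$ does the opposite. By Thm.~\ref{thm:iso}(1),
  the unsolvables $\J\K$ and $\J\K'$ are incomparable under $\sqsubseteq$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The consistent theory \texorpdfstring{$\HV^*$}{V*}}
\label{sec:theory}
There are several things one may ask of a theory that equates unsolvables.
They all lead to the same answer. Recall that $E_0$ equates the closed terms
of order $0$, that is, the programs that diverge.

\begin{thm}
\label{thm:theory}
  Let $E$ be a set of equations between unsolvable terms, open or closed. The
  following are equivalent:
  \begin{itemize}
  \item[(a)] $M\sim X$ for every equation $M=X$ in $E$;
  \item[(b)] whenever $\lamV+E$ proves $P=N$ with $N$ a normal form, already
    $P\beq N$;
  \item[(c)] $\lamV+E$ equates no solvable term with an unsolvable one;
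  \item[(d)] $\lamV+(E\cup E_0)$ is consistent.
  \end{itemize}
\end{thm}
\begin{proof}
  The relation $\cong$ is a theory. It preserves normal forms and solvability,
  and it is consistent because $\I\not\cong\K$. It contains $E_0$ by
  Cor.~\ref{cor:partial}. If (a) holds, it also contains $E$ by
  Cor.~\ref{cor:unsolv}. So (a) implies (b), (c) and (d).

  Suppose (a) fails. Exchanging sides if necessary, there are an equation
  $M=X$ in $E$ and a closing context such that $\C[M]$ has a value and $\C[X]$
  has none. For every closed $Z$, the theory $\lamV+E$ proves
  \[Z=(\lambda y.Z)\C[M]=(\lambda y.Z)\C[X].\]
  The last term is closed and has no value, so it is unsolvable of order $0$.
  Taking $Z\equiv\I$ refutes (b) and (c). Adding $E_0$ gives $Z=\Om$ for every
  closed $Z$, which refutes (d).
\end{proof}

\begin{defi}
  $\HV^*=\lamV+\{M=X\mid M\text{ and }X\text{ are unsolvable and }M\sim X\}$.
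\end{defi}
The theory $\HV^*$ is consistent, and it is the greatest theory generated by
equations between unsolvables that has any one of the properties (b), (c) or
(d). We can also say exactly how much of $\HV$ survives.

\begin{cor}
\label{cor:orders}
  Let $S\subseteq\{0,1,\ldots,\omega\}$. The theory
  $\lamV+\bigcup_{n\in S}E_n$ is consistent iff $S\subseteq\{0,\omega\}$.
\end{cor}
\begin{proof}
  Necessity is Prop.~\ref{prop:inconsistent}. For sufficiency, the equations
  in $E_0$ and $E_\omega$ hold in the consistent theory $\cong$, by
  Cor.~\ref{cor:partial} with $n=0$ and $n=\omega$.
\end{proof}

It was conjectured in \cite[Sec.~6]{GN16} that $\HV$ has models which
distinguish sequentialisations of a computation, and from which functional
models arise as quotients. This fails for $\HV$. It holds for $\HV^*$ at the
level of term models. The quotient $\Lambda/{\cong}$ satisfies $\HV^*$ and
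separates all distinct normal forms, including those that differ only in the
nesting of their stuck subterms. The fully abstract term model
$\Lambda/{\sim}$ is a quotient of it, and by Thm.~\ref{thm:iso} it is also
isomorphic to its unsolvable part.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{No operational characterisation of solvability}
\label{sec:nogo}
We turn to the conjecture that some reduction strategy terminates exactly on
the solvable terms \cite[Secs.~7.5 and~10]{GN16}. Some effectiveness must be
required. Otherwise the conjecture is trivial: stop if the term is solvable,
and contract any redex if it is not.

We allow arbitrary $\beta$-steps, any number at a time, and any computable
inspection of the whole term. A \emph{computable strategy} is a partial
recursive function $f$ on terms such that $M\rightarrow^*_\beta f(M)$ whenever
$f(M)$ is defined. It \emph{terminates} on $M$ iff the sequence
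$M,f(M),f(f(M)),\ldots$ is finite. Head reduction, call-by-value, and the
chest reduction and value normal order of \cite{GN16} are all of this kind.

\begin{thm}
\label{thm:nogo}
\leavevmode
\begin{enumerate}
\item No computable strategy terminates exactly on the solvable terms.
\item There is no decidable set $\mathcal N$ of terms such that a term is
  solvable iff it $\betaV$-reduces to a member of $\mathcal N$.
\end{enumerate}
Both statements remain true if only closed terms are considered.
\end{thm}

The idea is to hide a halting problem in a term where every step that changes
the term destroys the information.

\subsection{Hiding a computation}
For a closed term $T$ in which $x$ does not occur, define $T^x$ by
\[y^x\equiv y,\qquad(\lambda y.B)^x\equiv x\,(\lambda y.B^x),\qquad
  (P_1P_2)^x\equiv P_1^x\,P_2^x.\]
Every abstraction in $T^x$ is an operand of $x$, so $T^x$ has no
$\beta$-redex. By induction, $[\I/x]T^x\mred T$.

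Let $\Q\equiv\lambda d.\I$, and write $\Stk(L)$ for $(\lambda y.\De)\,L\,\De$
with $y$ fresh. If $L$ has a value, then $\Stk(L)\beq\Om$. On the other hand,
$\Stk(ww)$ is a normal form. Given a closed term $P$, put
$T\equiv(\lambda u.\De)P$ and
\[M_P\equiv\lambda z.\bigl(\lambda abx.\Stk(z(\lambda d.T^x))\bigr)\,
  (z\,\Q)\,\Om_1\,\I.\]
This term is closed and is computable from $P$. To solve it we must supply a
$z$ that returns a value on $\Q$, so that $\Om_1$ can be discarded, but gets
stuck on $\lambda d.T$, so that $\Om$ is not released.

\begin{lem}
\label{lem:MP}
  $M_P$ is solvable iff $P$ has a value.
\end{lem}
\begin{proof}
  Whenever $V\Q$ has a value,
  \begin{equation}
  \label{eq:MP}
    M_P\,V\beq\Stk(V(\lambda d.T)).
  \end{equation}
  Suppose $P\hv$, so that $T\beq\De$. Take $V\equiv\lambda f.f\,\I\,w$. Then
  $V\Q\beq w$ and $V(\lambda d.T)\beq ww$. Hence $M_P\,V$ has the normal form
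  $\Stk(ww)$.

  Suppose now that $P$ has no value, and that some test
  $M_P\,V\,V_2\cdots V_k$ has a normal form. We may assume that there is at
  least one operand, because if $M_P$ has a normal form then so has $M_P\,z$.
  The term $V\Q$ must have a value, for otherwise Lemma~\ref{lem:shape}(1)
  and (4) would give a normal form of $\Om_1$. Thus \eqref{eq:MP} applies, and
  $\Stk(L)\,V_2\cdots V_k$ has a normal form, where
  $L\equiv V(\lambda d.T)$.

  Since $\Om$ is unsolvable, $L$ has no value. By Lemma~\ref{lem:shape}(1),
  (4) and (2), $L$ has a normal form $N$, which is then not a value. Now $T$
  is closed and has no value, so $T\sqsubseteq\I$ by Cor.~\ref{cor:partial}.
  Using the context $V(\lambda d.\hole)$ we get $V\Q\beq N$. This contradicts
  the fact that $V\Q$ has a value.
\end{proof}

\subsection{Every step forgets}
Let $\mathcal F$ be the following set of four terms, which does not depend on
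$P$:
\[\lambda z.(\lambda abx.\Om)(z\,\Q)\,\Om_1\,\I,\qquad
  \lambda z.(\lambda bx.\Om)\,\Om_1\,\I,\qquad
  \lambda z.(\lambda x.\Om)\,\I,\qquad
  \lambda z.\Om.\]

\begin{lem}
\label{lem:forget}
  The only $\betaV$-reduct of $M_P$ is $M_P$ itself. A $\beta$-reduct of $M_P$
  other than $M_P$ is unsolvable iff it belongs to $\mathcal F$.
\end{lem}
\begin{proof}
  Let $H\equiv\Stk(z(\lambda d.T^x))$. The term $M_P$ has three
  $\beta$-redexes: the one with operand $z\,\Q$, the one in $H$, and the $\Om$
  in $\Om_1$. Only the last is a $\betaV$-redex, and it reduces to itself.

  Contracting the redex in $H$ turns $H$ into $\Om$. Therefore every
  $\beta$-reduct of $M_P$ is $M_P$, or a member of $\mathcal F$, or one of
  \[\lambda z.(\lambda bx.H)\,\Om_1\,\I,\qquad
    \lambda z.(\lambda x.H)\,\I,\qquad
    \lambda z.\Stk(z(\lambda d.L)),\]
  where $L$ is a $\beta$-reduct of $[\I/x]T^x$. The members of $\mathcal F$
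  are unsolvable by Lemma~\ref{lem:closure}. Each of the terms just displayed,
  applied to $\lambda f.ww$, has the normal form $\Stk(ww)$, and so it is
  solvable.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:nogo}]
  The set of closed terms with a value is recursively enumerable and
  undecidable. Hence the set of closed terms without a value is not
  recursively enumerable.

  (1) Suppose $f$ terminates exactly on the closed solvable terms. Whenever
  $M$ is closed and $f(M)$ is defined, $M$ and $f(M)$ are then both solvable
  or both unsolvable. We claim that
  \[M_P\text{ is unsolvable}\iff
    f(M_P)\text{ is defined and lies in }\mathcal F\cup\{M_P\}.\]
  If $M_P$ is unsolvable, then $f(M_P)$ is defined and unsolvable, and
  Lemma~\ref{lem:forget} applies. Conversely, if $f(M_P)\equiv M_P$ then $f$
  does not terminate on $M_P$, and if $f(M_P)\in\mathcal F$ then $f(M_P)$ is
  unsolvable. In both cases $M_P$ is unsolvable.

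  The right-hand side of the claim is a recursively enumerable property of
  $P$. By Lemma~\ref{lem:MP}, the left-hand side says that $P$ has no value.
  This is a contradiction.

  (2) By Lemmata~\ref{lem:MP} and~\ref{lem:forget}, we would have
  $M_P\in\mathcal N$ iff $P\hv$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related work}
\label{sec:related}
The definition of solvability, the idea that call-by-value genericity is
partial, and the questions answered here are due to García-Pérez and Nogueira
\cite{GN16}. We have not found the failure of their lemma or the inconsistency
of $\HV$ recorded elsewhere. Their collapse of the closed unsolvables of order
$0$ is correct.

The closest later results concern inscrutable terms, which are our terms of
potential order $0$. Accattoli and Lancelot \cite{AL24} prove `light'
genericity, which says that these terms are least for the operational
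preorder. They also prove a dual property, co-genericity, about greatest terms
such as the ogre, and they give proofs by applicative bisimilarity. In those
results only termination is observed. Cor.~\ref{cor:unsolv} shows that, from
an unsolvable term, every operational inequality preserves full normal forms
as well.

Arrial, Guerrieri and Kesner \cite{AGK24} prove genericity of inscrutable
terms for the normal forms of the value substitution calculus \cite{AP12},
with stratified and quantitative refinements. The same authors extend
genericity to a calculus that subsumes call-by-name and call-by-value
\cite{KAG24}. Our theorem is about a different calculus and does not give
those refinements. On the other hand, it is not confined to the bottom of the
preorder: it covers all pairs of terms and is an equivalence. That the
collapse of inscrutable terms has operational equivalence as its unique
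maximal consistent extension is shown in \cite{AGK24}, see also \cite{AL24}.
The equivalence of (a) and (d) in Thm.~\ref{thm:theory} is a form of that
fact. What is new there is that the same equations preserve normal forms and
solvability.

Context lemmas for call-by-value termination are well known, see
\cite{KM14,KMP20} and the references there. The closure in
Section~\ref{sec:proof} is Howe's \cite{How96}. We apply it to open terms and
full reduction, with two observations at once. For $\lamK$, a short direct
proof of genericity was given by Takahashi \cite{Tak94}.

The term $\J$ is a variant of Plotkin's recursion operator applied to the
composition combinator. That term is a known example of a term without normal
form that is operationally equivalent to the identity, see \cite{RP04,KMP20}.
It is also known that a $v$-solvable and a $v$-unsolvable term can be
identified \cite{PR99}. Thm.~\ref{thm:iso} uses $\J$ as a projection of the
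whole calculus onto its unsolvables.

Finally, $v$-solvability has no characterisation by a strategy of $\lamV$,
because some normal forms are $v$-unsolvable. It does have one by a strategy
of $\lamK$ \cite{PR99}, and by strategies of extended calculi
\cite{AP12,CG14}. That obstacle is absent for Def.~\ref{def:solv}, under which
every normal form is solvable. The obstacle in Thm.~\ref{thm:nogo} is
undecidability, and it rules out the strategies of $\lamK$ too.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and future work}
\label{sec:conclusion}
The unsolvable terms of $\lamV$ are those that contribute to a normal form
only through termination. They can be replaced and equated exactly as the
operational preorder permits, and they realise all of that preorder. Order
describes only the chain $\Om_0\sqsubseteq\Om_1\sqsubseteq\cdots\sqsubseteq\Og$
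inside it. Solvability thus comes with an exact genericity theorem and a
greatest theory, but not with a computable strategy that recognises it.

Two questions remain. Our model of $\HV^*$ is a term model, and we have not
constructed a syntax-free one that separates distinct normal forms. By
Thms.~\ref{thm:iso} and~\ref{thm:theory}, such a model would have to identify
the terms $\J M$ exactly according to operational equivalence. It would also
be interesting to determine the genericity preorder of the value substitution
calculus. There a stuck subterm can survive in the normal form after the value
it guards has been discarded, so our argument does not apply as it stands.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
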